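\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\nca}{\mathcal{N}}
\newcommand{\lca}{\mathcal{L}}
\newcommand{\G}{\mathrm{GL}_n(\RR)}
\newcommand{\g}{\mathfrak{gl}_n(\RR)}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ip}{\langle\cdot,\cdot\rangle}
\newcommand{\ddt}{\tfrac{{\rm d}}{{\rm d}t}}
\newcommand{\dpar}{\tfrac{\partial}{\partial t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

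\title[Convergence of the Ricci flow on nilmanifolds]{An elementary proof of convergence for the Ricci flow on simply connected nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lauret showed that the Ricci flow of a left-invariant metric on a simply connected nilpotent Lie group is type-III and that, modulo diffeomorphisms, it converges smoothly on compact sets to the flat metric and, once rescaled by the scalar curvature, to a Ricci soliton. The last assertion has been deduced from Thom's gradient conjecture or from the {\L}ojasiewicz inequality. We prove the whole theorem without quoting either. Their place is taken by half a page of linear algebra: one diagonalizes the Ricci operator, sorts the structure constants into two groups, and applies Pythagoras' theorem.
\end{abstract}

\maketitle

\section{Introduction}

A transitive group of symmetries reduces the Ricci flow to an ODE, but it may still be hard to decide whether the solutions have a limit. For nilpotent groups this was settled in all dimensions by Lauret \cite{L}. We give here a short and elementary proof of his theorem.

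Suppose that a connected nilpotent Lie group $N$ acts transitively, effectively and isometrically on $(\RR^n,g)$. As in \cite{L}, we identify $\RR^n$ with $N$ by exponential coordinates which are orthonormal at $0$ (see Section \ref{nil}). Let $g(t)$ be the maximal $N$-invariant solution of
$$
\dpar g(t)=-2\Rc(g(t)),\qquad g(0)=g.
$$
It is unique, since for invariant metrics this is an ODE for the inner product at $0$. We write $R_t$ for the scalar curvature of $g(t)$ and $\Ric_t$ for its Ricci operator at $0$. Convergence of metrics will mean uniform convergence of all derivatives on compact subsets of $\RR^n$.

\begin{theorem}[Lauret]\label{main}
The solution $g(t)$ exists for all $t\geq 0$. Let $h(t)\in\G$ be defined by $h'=-h\Ric_t$, $h(0)=I$. Then:
\begin{itemize}
\item[(i)] $\|\Rm(g(t))\|\leq C_n/t$ for all $t>0$, with $C_n$ depending only on $n$. Thus the solution is type-III.

\item[(ii)] If $g$ is not a Ricci soliton, then $\|\Rc(g(t))\|/|R_t|$ has negative derivative at every time.

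\item[(iii)] $h(t)_*g(t)$ converges to the euclidean metric as $t\to\infty$.

\item[(iv)] $h(t)_*g(t)$, regarded as a curve of Lie brackets, is a negative gradient trajectory of $\|\Rc\|^2$.

\item[(v)] If $g$ is not flat, then the metrics
$$
\tilde g(t):=|R_t|\,\big(|R_t|^{1/2}h(t)\big)_*g(t),
$$
which have scalar curvature $-1$, converge as $t\to\infty$ to a Ricci soliton $g_\infty$. This soliton has scalar curvature $-1$ and is invariant under a transitive nilpotent Lie group, which need not be isomorphic to $N$.
\end{itemize}
\end{theorem}

Here $h_*=(h^{-1})^*$. The introduction of \cite{L} denotes the metrics in (iii) and (v) by $h(t)^*g(t)$ and $|R_t|h(t)^*g(t)$. We have made explicit the inverse and the dilation, so as to obtain the metrics whose convergence is proved in \cite[Section 7]{L}.

The difficulty lies in (v). The rescaled flow is a gradient flow on a sphere of brackets, so compactness provides solitons as limits along sequences of times. One has to show that there is only one limit. In \cite{L} this is derived from Thom's gradient conjecture (see \cite{KMP}). A quicker way is to apply on the sphere the theorem of {\L}ojasiewicz on analytic gradient flows \cite{Loj}, as Fusi, Lafuente and Stanfield do for the generalized Ricci flow \cite{FLS}. In both cases the work is done by a gradient inequality imported from real analytic geometry.

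For the square norm of a moment map, which is the kind of functional that occurs here, there is also an elementary route to such an inequality, with exponent $3/4$. It was found for tori by Neeman \cite[Theorem A.1]{N}. His proof, written out by Wallach \cite{W}, is an induction on the dimension of the torus, with a local case analysis and a covering argument. Fisher \cite[Theorem 4.7]{F} extended the inequality to all levels of the functional and to unitary representations of any compact group.

What we contribute is a direct proof of the inequality needed for (v), namely Lemma \ref{key}. It is a single computation, valid on the whole sphere, with no induction and no analysis near critical points. From it one reads off that the rescaled flow has finite length. The reduction to brackets and the proofs of (i)--(iv) are condensed from \cite{L} and are given in full. Apart from basic ODE and Lie theory, we quote only two textbook formulas: the differential of the exponential map and the Ricci curvature of a left-invariant metric.

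\section{Nilpotent brackets and their metrics}\label{nil}

Let $V_n$ be the space of skew-symmetric bilinear maps $\mu:\RR^n\times\RR^n\to\RR^n$, and put $\mu_{ij}^k=\la\mu(e_i,e_j),e_k\ra$. We use the inner products $\la\mu,\lambda\ra=\sum_{i,j,k}\mu_{ij}^k\lambda_{ij}^k$ on $V_n$ and $\la A,B\ra=\tr AB^t$ on $\g$. The change of basis action of $\G$ and its derivative are
$$
h.\mu=h\mu(h^{-1}\cdot,h^{-1}\cdot),\qquad \pi(A)\mu=A\mu(\cdot,\cdot)-\mu(A\cdot,\cdot)-\mu(\cdot,A\cdot).
$$
The group $\Or(n)$ acts by isometries, $\pi(A)^t=\pi(A^t)$ and $\pi(I)\mu=-\mu$. The equation $\pi(A)\mu=0$ says that $A$ is a derivation of $\mu$.

The nilpotent Lie brackets form a closed $\G$-invariant subset $\nca_n\subset V_n$. For $\mu\in\nca_n$, let $N_\mu$ be the corresponding simply connected group, identified with $\RR^n$ through its exponential map, which is a diffeomorphism. In these coordinates each $h\in\G$ is a group isomorphism $N_\mu\to N_{h.\mu}$. Let $g_\mu$ be the left-invariant metric on $N_\mu$ that equals $\ip$ at $0$.

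The metric $g$ of the introduction is of this form. Indeed, an element $Z$ of the isotropy algebra of a point acts on the tangent space there by a map which is skew-symmetric and, being induced by $\ad Z$, nilpotent. This map is therefore zero, so the isometries $\exp(sZ)$ are trivial and $Z=0$. The orbit map $N\to\RR^n$ is then a covering, hence a diffeomorphism. An orthonormal basis of the Lie algebra now gives coordinates in which $N=N_{\mu_0}$ and $g=g_{\mu_0}$ for some $\mu_0\in\nca_n$.

\begin{lemma}\label{metric}
If $\mu\to\lambda$ in $\nca_n$, then $g_\mu\to g_\lambda$. Moreover, $g_{\mu/c}=c^2(cI)_*g_\mu$ for all $c>0$.
\end{lemma}

\begin{proof}
The differential of the exponential map at $x$, translated back to the identity on the left, is (see \cite[Chapter II, Theorem 1.7]{H})
$$
J_\mu(x)=\sum_{k=0}^{n-1}\frac{(-\ad_\mu x)^k}{(k+1)!}.
$$
Hence $g_\mu(x)=\la J_\mu(x)\cdot,J_\mu(x)\cdot\ra$ is a polynomial in $(\mu,x)$, which gives the first claim. The second follows from $J_{\mu/c}(cx)=J_\mu(x)$.
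\end{proof}

A nilpotent Lie algebra is unimodular and has zero Killing form, so by \cite[7.38]{B} the Ricci tensor of $g_\mu$ at $0$ is
\begin{equation}\label{besse}
\Rc(x,x)=\tfrac14\sum_{i,j}\la\mu(e_i,e_j),x\ra^2-\tfrac12\sum_j\|\mu(x,e_j)\|^2.
\end{equation}
The right-hand side equals $\tfrac14\la\pi(xx^t)\mu,\mu\ra$. Thus the Ricci operator at $0$ is the symmetric matrix $\Ric_\mu$ determined by
\begin{equation}\label{ric}
\la\Ric_\mu,A\ra=\tfrac14\la\pi(A)\mu,\mu\ra,\qquad\forall A\in\g.
\end{equation}
This is Lauret's description of the Ricci operator as a moment map (see \cite[Section 6]{L}). We take \eqref{ric} as the definition of $\Ric_\mu$ for arbitrary $\mu\in V_n$. With $A=I$ it gives
$$
R_\mu:=\tr\Ric_\mu=-\tfrac14\|\mu\|^2,
$$
so $g_\mu$ is flat only for $\mu=0$, when it is the euclidean metric.

A complete metric $g$ is a \emph{Ricci soliton} if $\Rc(g)=cg+\lca_Yg$ for a constant $c$ and a complete vector field $Y$. We need only the easy half of the criterion in \cite{Lsol}.

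\begin{lemma}\label{sol}
If $\mu\in\nca_n$ and $\Ric_\mu=cI+D$, where $c\in\RR$ and $D$ is a derivation of $\mu$, then $g_\mu$ is a Ricci soliton.
\end{lemma}

\begin{proof}
The flow $e^{sD/2}$ of the field $Y(x)=\tfrac12Dx$ consists of automorphisms of $N_\mu$, so $\lca_Yg_\mu$ is left-invariant. Its value at $0$ is $\la D\cdot,\cdot\ra$, because $D$ is symmetric. Hence $\Rc(g_\mu)=cg_\mu+\lca_Yg_\mu$.
\end{proof}

\section{Ricci flow as a flow of brackets}\label{flow}

Let $F(\mu)=\|\Ric_\mu\|^2$, which equals $\|\Rc(g_\mu)\|^2$ for $\mu\in\nca_n$. Differentiating \eqref{ric} in $\mu$ for a fixed symmetric $A$, and then taking $A=2\Ric_\mu$, we get $\grad F(\mu)=\pi(\Ric_\mu)\mu$. The negative gradient flow of $F$ on $V_n$ is therefore the \emph{bracket flow}
\begin{equation}\label{BF}
\mu'=-\pi(\Ric_\mu)\mu,\qquad\mu(0)=\mu_0.
\end{equation}
By \eqref{ric} and the Cauchy--Schwarz inequality,
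\begin{equation}\label{norm}
\ddt\|\mu\|^2=-8\|\Ric_\mu\|^2\leq-\tfrac8nR_\mu^2=-\tfrac1{2n}\|\mu\|^4.
\end{equation}
So $\mu(t)$ is bounded, hence exists for all $t\geq0$, and integration gives
\begin{equation}\label{decay}
\|\mu(t)\|^2\leq 2n/t,\qquad\forall t>0.
\end{equation}

\begin{proposition}\label{equiv}
The Ricci flow $g(t)$ exists for all $t\geq 0$, and
$$
\mu(t)=h(t).\mu_0\in\nca_n,\qquad h(t)_*g(t)=g_{\mu(t)}.
$$
\end{proposition}

\begin{remark}
This equivalence is \cite[Theorem 5.1]{L}. Brackets were also evolved in place of metrics by Guzhvina \cite{G} and Payne \cite{P}.
\end{remark}

\begin{proof}
We construct $h(t)$ and $g(t)$ from $\mu(t)$ and check that they solve their defining equations. Let $h(t)\in\G$, $t\geq0$, solve the linear equation $h'=-\Ric_{\mu(t)}h$, $h(0)=I$. Both $h(t).\mu_0$ and $\mu(t)$ solve $\xi'=-\pi(\Ric_{\mu(t)})\xi$, $\xi(0)=\mu_0$, so they agree. Thus $h(t):N_{\mu_0}\to N_{\mu(t)}$ is an isomorphism, and $g(t):=h(t)^*g_{\mu(t)}$ is $N_{\mu_0}$-invariant. At the origin,
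$$
\dpar g(t)=\ddt\la h\cdot,h\cdot\ra=-2\la\Ric_\mu h\cdot,h\cdot\ra=-2\Rc(g(t)),
$$
and by invariance $g(t)$ is the Ricci flow of $g$. Finally $\Ric_t=h^{-1}\Ric_\mu h$, whence $h'=-h\Ric_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm (i), (iii), (iv)}]
Part (iv) is Proposition \ref{equiv} together with \eqref{BF}. Part (iii) follows from \eqref{decay} and Lemma \ref{metric}. In the left-invariant orthonormal frame given by $e_1,\dots,e_n$, the connection coefficients of $g_\mu$ are constants, linear in $\mu$, so the curvature coefficients are quadratic forms in $\mu$. Hence $\|\Rm(g_\mu)\|\leq c_n\|\mu\|^2$, and (i) follows from \eqref{decay}.
\end{proof}

\section{Normalization and convergence}\label{conv}

From now on $g$ is not flat, so that $\mu(t)=h(t).\mu_0\neq0$ for all $t$.

\subsection{The flow on the sphere}
For $\nu$ in the unit sphere $S\subset V_n$, define
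$$
m=4\Ric_\nu,\qquad f=\|m\|^2,\qquad D=m+fI,\qquad X=\pi(D)\nu=\pi(m)\nu-f\nu.
$$
Then \eqref{ric} reads $\la m,A\ra=\la\pi(A)\nu,\nu\ra$. In particular $\la m,I\ra=-1$, and so
\begin{equation}\label{orth}
f\geq\tfrac1n,\qquad \la X,\nu\ra=\la m,D\ra=0.
\end{equation}
Thus $X$ is the component of $\pi(m)\nu$ tangent to $S$, and the gradient of $f=16F|_S$ is $4X$. If $\mu$ is a positive multiple of $\nu$, then
\begin{equation}\label{scale}
\Ric_\mu=|R_\mu|\,m=|R_\mu|(D-fI).
\end{equation}
By Lemma \ref{sol}, it follows that
\begin{equation}\label{crit}
\text{if $\nu\in S\cap\nca_n$ and $X(\nu)=0$, then $g_{c\nu}$ is a Ricci soliton for all $c>0$.}
\end{equation}

Now let $\nu(t)=\mu(t)/\|\mu(t)\|$. Along this curve $f=\|\Rc(g(t))\|^2/R_t^2$ by \eqref{scale}, and \eqref{BF} and \eqref{norm} give
\begin{equation}\label{odes}
\nu'=-|R_t|X,\qquad f'=-4|R_t|\,\|X\|^2,\qquad \big(1/|R_t|\big)'=2f.
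\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, {\rm (ii)}]
If $X(\nu(t))$ vanishes at some time, then $\nu(t)$ is constant, by uniqueness for the first equation in \eqref{odes}, and $g$ is a Ricci soliton by \eqref{crit}. Otherwise $f'<0$ at all times.
\end{proof}

\subsection{A gradient inequality}
To each triple $a=(i,j,k)\in\{1,\dots,n\}^3$ we attach the diagonal matrix $\alpha_a=E_{kk}-E_{ii}-E_{jj}$, where $E_{ii}=e_ie_i^t$. These are the weights of $\pi$, in the sense that
\begin{equation}\label{weights}
(\pi(A)\nu)_{ij}^k=\la A,\alpha_a\ra\,\nu_{ij}^k\qquad\text{for diagonal }A.
\end{equation}
For a set $T$ of triples, possibly empty, let $P_T$ be the orthogonal projection of $\g$ onto $L_T=\operatorname{span}\{\alpha_a:a\in T\}$. The numbers $\|P_TI\|^2$ form a finite set $\Lambda$, which depends only on $n$.

\begin{lemma}\label{key}
There is a constant $C$, depending only on $n$, such that
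$$
\dist(1/f,\Lambda)\leq C\|X\|^{4/3}\qquad\text{at every point of }S.
$$
\end{lemma}

\begin{remark}
For $X=0$ the lemma says that $f$ has finitely many critical values, a fact that goes back to Kirwan \cite{K} and Ness \cite{Ne}. In that case, if $m$ is diagonal and $T$ is the set of triples with $\nu_{ij}^k\neq0$, then $m\in L_T$ and $D\perp L_T$, so $fP_TI=-m$ and $\|P_TI\|^2=1/f$. The proof below is this computation with error terms. Its first step is the reduction to a torus used by Fisher \cite[Section 5]{F}. Splitting the indices at a threshold and then using a linear error bound is a device known from the convergence analysis of interior-point methods (cf.\ \cite{TBS}).
\end{remark}

\begin{proof}
Replacing $\nu$ by $q.\nu$, with $q\in\Or(n)$, replaces $m$ by $qmq^{-1}$ and $X$ by $q.X$. We may therefore assume that $m$, and hence $D$, is diagonal. Put $p_a=(\nu_{ij}^k)^2$ and $x_a=\la D,\alpha_a\ra$. By \eqref{ric} and \eqref{weights},
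$$
m=\sum_ap_a\alpha_a,\qquad \|X\|^2=\sum_ap_ax_a^2.
$$
Take any $\eps>0$ with $\|X\|^2\leq\eps^3$. It suffices to show that $\dist(1/f,\Lambda)=O(\eps^2)$, where all implied constants depend only on $n$. Set
$$
T=\{a:|x_a|\leq\eps\},\qquad P=P_T,\qquad w=\sum_{a\notin T}p_a\alpha_a.
$$

For $a\in T$ we have $|\la PD,\alpha_a\ra|=|x_a|\leq\eps$. Since $A\mapsto\sum_{a\in T}|\la A,\alpha_a\ra|$ is a norm on $L_T$, and there are only finitely many sets $T$, we get
$$
\|PD\|=O(\eps).
$$
For $a\notin T$ we have $|x_a|>\eps$, so
$$
\|w\|\leq3\sum_{a\notin T}p_a\leq\frac{3\|X\|^2}{\eps^2}\leq3\eps,\qquad
|\la D,w\ra|\leq\sum_{a\notin T}p_a|x_a|\leq\frac{\|X\|^2}{\eps}\leq\eps^2.
$$
As $m-w\in L_T$, the component of $m$ orthogonal to $L_T$ is $u:=m-Pm=w-Pw$. Hence
$$
\|u\|\leq3\eps,\qquad \la D,u\ra=\la D,w\ra-\la PD,w\ra=O(\eps^2).
$$

Finally, project the identity $fI=D-m$ onto $L_T$ and take square norms. We have $\|Pm\|^2=f-\|u\|^2$ by Pythagoras, and $\la PD,Pm\ra=\la D,m-u\ra=-\la D,u\ra$ by \eqref{orth}. Therefore
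$$
f^2\|PI\|^2=\|PD\|^2+2\la D,u\ra+f-\|u\|^2=f+O(\eps^2).
$$
Dividing by $f^2\geq n^{-2}$ gives $\|PI\|^2=1/f+O(\eps^2)$, as required.
\end{proof}

\subsection{Convergence to a soliton}
The passage from a gradient inequality to a bound on length is the classical one of {\L}ojasiewicz \cite{Loj}.

\begin{proposition}\label{limit}
The length of the curve $\nu(t)$, $t\geq0$, is bounded by a constant depending only on $n$. The curve converges to a point $\lambda\in S\cap\nca_n$ with $X(\lambda)=0$.
\end{proposition}

\begin{proof}
If $X(\nu(t))$ vanishes at some time, then the curve is constant and there is nothing to prove. Otherwise $\vp(t):=1/f(\nu(t))\in(0,n]$ satisfies $\vp'=4f^{-2}\|X\|\,\|\nu'\|>0$, by \eqref{odes}. Since $f$ is bounded on $S$, Lemma \ref{key} and the substitution $s=\vp(t)$ give
$$
\int_0^\infty\|\nu'\|\,dt=\int_0^\infty\frac{f^2\vp'}{4\|X\|}\,dt\leq C'\int_0^n\frac{ds}{\dist(s,\Lambda)^{3/4}},
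$$
with $C'$ depending only on $n$. The last integral is finite because $\Lambda$ is finite and $3/4<1$. So $\nu(t)$ has a limit $\lambda$ in the closed set $S\cap\nca_n$.

By the third equation in \eqref{odes}, $1/|R_t|$ grows at most linearly, so $\int_0^\infty|R_t|\,dt=\infty$. On the other hand $\int_0^\infty|R_t|\,\|X\|\,dt$ is the length of the curve, which is finite. As $X(\nu(t))\to X(\lambda)$, this forces $X(\lambda)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm (v)}]
Proposition \ref{equiv} and Lemma \ref{metric}, with $c=|R_t|^{1/2}=\tfrac12\|\mu(t)\|$, show that $\tilde g(t)=g_{2\nu(t)}$. By Proposition \ref{limit} and Lemma \ref{metric} these metrics converge to $g_\infty:=g_{2\lambda}$. The limit is a Ricci soliton by \eqref{crit}, it is invariant under the nilpotent group $N_{2\lambda}$, and its scalar curvature is $-\tfrac14\|2\lambda\|^2=-1$.
\end{proof}

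\begin{remark}
The group can indeed change in the limit. The symmetric derivation $D$ of $\lambda$ is nonzero, for otherwise $\Ric_\lambda$ would be negative definite, whereas \eqref{besse} is nonnegative on the center. Hence $N_{2\lambda}$ is not isomorphic to $N$ if all derivations of $\mu_0$ are nilpotent, as in the example of Dixmier and Lister \cite{DL}.
\end{remark}

\begin{thebibliography}{KMP}

\bibitem[B]{B} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[DL]{DL} J. Dixmier, W. G. Lister, Derivations of nilpotent Lie algebras, \emph{Proc. Amer. Math. Soc.} \textbf{8} (1957), 155--158.

\bibitem[F]{F} J. Fisher, Morse theory with the norm-square of a hyperk\"ahler moment map, \emph{Q. J. Math.} \textbf{65} (2014), 149--173; arXiv:1205.4260.

\bibitem[FLS]{FLS} E. Fusi, R. A. Lafuente, J. Stanfield, The homogeneous generalized Ricci flow, arXiv:2404.15749.

\bibitem[G]{G} G. Guzhvina, \emph{The action of the Ricci flow on almost flat manifolds}, Ph.D. thesis, Universit\"at M\"unster, 2008.

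\bibitem[H]{H} S. Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem[K]{K} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Math. Notes \textbf{31}, Princeton Univ. Press, 1984.

\bibitem[KMP]{KMP} K. Kurdyka, T. Mostowski, A. Parusi\'nski, Proof of the gradient conjecture of R. Thom, \emph{Ann. of Math.} \textbf{152} (2000), 763--792.

\bibitem[L1]{Lsol} J. Lauret, Ricci soliton homogeneous nilmanifolds, \emph{Math. Ann.} \textbf{319} (2001), 715--733.

\bibitem[L2]{L} J. Lauret, The Ricci flow for simply connected nilmanifolds, \emph{Comm. Anal. Geom.} \textbf{19} (2011), 831--854; arXiv:1004.0946.

\bibitem[Lo]{Loj} S. {\L}ojasiewicz, Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels, in \emph{Les \'equations aux d\'eriv\'ees partielles} (Paris, 1962), CNRS, 1963, 87--89.

\bibitem[N]{N} A. Neeman, The topology of quotient varieties, \emph{Ann. of Math.} \textbf{122} (1985), 419--459.

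\bibitem[Ns]{Ne} L. Ness, A stratification of the null cone via the moment map, \emph{Amer. J. Math.} \textbf{106} (1984), 1281--1329.

\bibitem[P]{P} T. L. Payne, The Ricci flow for nilmanifolds, \emph{J. Mod. Dyn.} \textbf{4} (2010), 65--90.

\bibitem[TBS]{TBS} P. Tseng, I. M. Bomze, W. Schachinger, A first-order interior-point method for linearly constrained smooth optimization, \emph{Math. Program.} \textbf{127} (2011), 399--424.

\bibitem[W]{W} N. R. Wallach, On Neeman's gradient flows, arXiv:1605.00160.

\end{thebibliography}

\end{document}
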